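\documentclass[aps,prl,onecolumn,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}

\def\Te{T_{\rm e}}
\def\Tb{T_{\rm b}}
\def\kB{k_{\rm B}}
\def\sM{\sigma_{\rm M}}
\def\sxx{\sigma_{xx}}
\def\cT{\mathcal{T}}
\def\bq{\mathbf{q}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title{Piezoelectric Cooling of a 2D Electron Gas: The Sharp Upper Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From the causality and passivity of the electronic response, we determine the largest power $P$ that a two-dimensional electron gas can emit into bulk piezoelectric phonons. Disorder, magnetic field and the dispersion of the conductivity are arbitrary. At small electromechanical coupling $K^2$, the maximum of $P/(T_{\rm e}^4-T_{\rm b}^4)$ is asymptotically $2.779\,K^{4/3}$ times the Stefan-Boltzmann constant of one transverse branch. We give the coefficient in closed form and construct a response that attains it. Every local conductivity, including the hydrodynamic one, is limited to order $K^2$. For GaAs parameters we prove a general ceiling of $37\ {\rm W\,m^{-2}K^{-4}}$. For real conductivities the ceiling is about $1.5\ {\rm W\,m^{-2}K^{-4}}$, less than the value reported at a fractional quantum Hall transition.
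\end{abstract}

\pacs{73.50.Jt, 73.43.-f, 63.20.kd, 72.50.+b}
\maketitle

How cold the electrons in a current-carrying device can be kept depends on how fast they pass energy to the lattice. For a large two-dimensional electron gas (2DEG) in GaAs below about 1\,K, the main route is the emission of piezoelectrically coupled acoustic phonons. The electrons screen this coupling, so the emitted power depends on their state, and a magnetic field can raise it by nearly two orders of magnitude \cite{chow}. It is natural to ask how far this enhancement can go.

Existing theories of the emitted power choose a particular electronic response and apply the Golden Rule. Static screening in a clean gas gives $P\propto T^5$ \cite{price}. Chow, Wei, Girvin and Shayegan \cite{chow} observed $P\propto T^4$ at quantum Hall transitions. They accounted for it with a hydrodynamic model in which $\sxx$ is a real constant. Let $P$ be the power per unit area flowing from electrons at temperature $\Te$ to a lattice at $\Tb<\Te$, and put $\Sigma=P/(\Te^4-\Tb^4)$. Their result is
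\begin{equation}
\Sigma=6.75\times10^{-2}\,\frac{e^2}{h\sxx}\ {\rm W\,m^{-2}K^{-4}},
\label{eq:chow}
\end{equation}
which grows without limit as $\sxx\to0$. Khveshchenko and Reizer \cite{kr} derived this law microscopically. They showed that it turns over to $\Sigma\propto\sxx$ below a conductivity of order $10^{-2}e^2/h$. These results do not say what a general response $\sigma(\bq,\omega)$, or an inhomogeneous gas, can do.

Here we maximize $\Sigma$ over all causal, passive responses, without using the Golden Rule. Let $v$ be the transverse sound velocity, $\varrho$ the mass density, $\kappa$ the dielectric constant and $h_{14}$ the piezoelectric constant, and define
\begin{equation}
K^2=\frac{\kappa\epsilon_0h_{14}^2}{\varrho v^2},\qquad
\Sigma_0=\frac{\pi^2\kB^4}{120\,\hbar^3v^2},\qquad
\sM=2\kappa\epsilon_0v .
\end{equation}
Our main result is that, as $K\to0$ and uniformly in the two temperatures,
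\begin{equation}
\sup\Sigma=C\,\big\langle|\sin2\theta|^{4/3}\big\rangle\,K^{4/3}\,\Sigma_0\,[1+o(1)],
\qquad
C=(12\pi^2)^{1/3}\frac{S}{\sqrt{1+S^2}}=4.794 .
\label{eq:main}
\end{equation}
Here $S=4.4934$ is the first positive root of $\tan S=S$. Brackets denote the average over the in-plane direction $\theta$, and $\langle|\sin2\theta|^{4/3}\rangle=0.5798$. We also obtain an explicit ceiling at finite $K$, and much lower ceilings for local conductivities.

General limits on heat flow are known, but to our knowledge none yields Eq.~(\ref{eq:main}). Limits that treat each frequency separately \cite{pendry,venkataram} allow unit transmission, and for an arbitrary sheet they give only $\Sigma\le\Sigma_0$. Sum-rule limits \cite{taylor,zhang} are linear in the absorptive part of the response. That approach gives infinity here, because the phonon density of states diverges at grazing emission. We combine the two constraints, using ideas from Bode-Fano matching theory \cite{bodefano} and Lagrange duality \cite{chao}. A $4/3$ power of the coupling is familiar from the decay of a single emitter at a photonic band edge \cite{edge}. What is new is that it sets the best possible thermal emission of any sheet, together with the exact constant and the optimal response.

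We use the phonon model of Refs.~\cite{price,kr}: a thin sheet in the (001) plane of an unbounded zincblende crystal with isotropic sound velocities $v_T=v$ and $v_L=v/r$. We take $r\le0.59$, as in GaAs. A phonon of wave vector $\mathbf Q=(\bq,Q_z)$ couples to the electron density with $|M_\lambda|^2=\hbar(eh_{14})^2A_\lambda/2\varrho v_\lambda Q$ in unit volume. With $t=Q_z/q$, $s=\sin^22\theta$, and the two transverse branches summed,
\begin{equation}
A_T=\frac{4(1-s)t^2(1+t^2)+s(1-2t^2)^2}{(1+t^2)^3},\qquad
A_L=\frac{9st^2}{(1+t^2)^3}.
\end{equation}
Put $u=\omega/vq$ and $x=u^2-1$. The Coulomb interaction $V_q=e^2/2\kappa\epsilon_0q$ and phonon exchange add up to a retarded interaction $V_qw$, where
\begin{equation}
w=1-\sum_\lambda\frac{K_\lambda^2}{\pi}\int_{-\infty}^{\infty}
\frac{A_\lambda(t)\,dt}{t^2-t_\lambda^2-i0},\qquad
\gamma\equiv-\im w=\sum_{\lambda:\,t_\lambda^2>0}K_\lambda^2\,\frac{A_\lambda(t_\lambda)}{t_\lambda}.
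\label{eq:w}
\end{equation}
Here $K_T=K$, $K_L=rK$, $t_T^2=x$ and $t_L^2=r^2u^2-1$.

Three properties of $w$ will be needed. First, $\gamma=0$ for $x<0$, while $\gamma>0$ for $x>0$ if $0<s<1$. The directions with $s=0$ or $1$ carry no weight in the angular average and will be ignored. Second, $A_T+A_L\le4/3$, so the static value of $w$ is at least $1/m$, where $m=(1-4K^2/3)^{-1}$ and we assume $K^2<3/4$. Third, $\re w=1+O(K^2)$ uniformly for $x>0$. Indeed, in a principal value integral $A_\lambda(t)$ may be replaced by $A_\lambda(t)-A_\lambda(t_\lambda)$, which removes the singularity, and for $t_L^2<0$ the integrand is at most $A_L/t^2$.

As in Ref.~\cite{chow}, the electrons are a linearly responding medium whose fluctuations are thermal at $\Te$. Their irreducible polarizability, multiplied on each side by $V_q^{1/2}$, is a matrix $y_{\bq\bq'}(\omega)$. For a uniform gas it is diagonal, with $y=\epsilon(\bq,\omega)-1=i\sigma/\sM u$, where $\sigma$ is the longitudinal conductivity. We assume only that the gas absorbs energy, so that $\im y\equiv(y-y^\dagger)/2i\ge0$ for $\omega>0$, that the static $y$ is nonnegative \cite{note}, and that the full density response
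\begin{equation}
\hat X=(1+yw)^{-1}y
\end{equation}
is causal and vanishes at infinite frequency. The supremum in Eq.~(\ref{eq:main}) is over all such $y$, which may depend on temperature.

The heat flow follows by the standard argument of fluctuational electrodynamics \cite{polder}. A spontaneous density fluctuation $n_s$ has the spectrum $2\hbar(n_{\rm B}+\frac12)\im y$. It is screened to $(1+yw)^{-1}n_s$ and does work on the lattice through $\omega\gamma$. The reverse flow cancels this at equal temperatures. For a sheet of area $\mathcal A$, therefore,
\begin{equation}
P=\frac1{\mathcal A}\int_0^\infty\frac{d\omega}{2\pi}\,\Theta(\omega)\,
4\operatorname{Tr}\big[\gamma\,(1+yw)^{-1}\,\im y\,(1+w^\dagger y^\dagger)^{-1}\big],
\label{eq:power}
\end{equation}
where $\Theta=\hbar\omega\,[n_{\rm B}(\omega,\Te)-n_{\rm B}(\omega,\Tb)]$.

This matrix problem reduces to a scalar one. Multiplying out shows that
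\begin{equation}
(1+yw)^{-1}\,\im y\,(1+w^\dagger y^\dagger)^{-1}=\im\hat X-\hat X\gamma\hat X^\dagger .
\end{equation}
Each diagonal term of the trace is thus nonnegative, and it can only grow if we drop the off-diagonal elements of $\hat X$. It is at most $\cT[\hat X_{\bq\bq}]$, where
\begin{equation}
\cT[X]=4\gamma\im X-4\gamma^2|X|^2=1-|\Gamma|^2,\qquad \Gamma=1+2i\gamma X .
\label{eq:T}
\end{equation}
Since $\cT$ is concave and $\gamma$ is even in $\bq$, we may further replace $\hat X_{\bq\bq}$ by $X=(\hat X_{\bq\bq}+\hat X_{-\bq,-\bq})/2$. Then
\begin{equation}
P\le\int\frac{d^2q}{(2\pi)^2}\int_0^\infty\frac{d\omega}{2\pi}\,\Theta\,\cT
=\int_0^\infty\frac{\omega^2\Theta\,d\omega}{8\pi^2v^2}
\left\langle\int_0^\infty\frac{\cT\,dx}{(1+x)^2}\right\rangle,
\qquad 0\le\cT\le1,
\label{eq:scalar}
\end{equation}
with equality for a uniform gas whose response is even in $\bq$. Note that $\int_0^\infty\omega^2\Theta\,d\omega/8\pi^2v^2=\Sigma_0(\Te^4-\Tb^4)$. The symmetrized response obeys $X(-\omega)=X(\omega)^*$ even in a magnetic field. At fixed $\bq$ it therefore has the spectral representation
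\begin{equation}
X(x)=\int_{-1}^\infty\frac{(1+x')\,d\mu(x')}{x'-x},\qquad
d\mu\ge0,\qquad \int d\mu=X(-1)\le m .
\label{eq:spectral}
\end{equation}
The last inequality holds because $\hat X\le w^{-1}$ at $\omega=0$ when $y\ge0$.

We first treat uniform gases with a local conductivity, for which $X=(w-iu\sM/\sigma)^{-1}$. To lowest order in $K^2$, Eq.~(\ref{eq:T}) is the Golden Rule, $\cT=4\gamma\im(-1/\epsilon)$. For real $\sigma\gg\sM$ this is $4\gamma u\sM/\sigma$, and Eq.~(\ref{eq:scalar}) returns the hydrodynamic law
\begin{equation}
\Sigma=\tfrac{32}{35}\,(4+3r^3)\,K^2\Sigma_0\,\sM/\sigma .
\label{eq:hydro}
\end{equation}
For any real $\sigma$, however, $\im X\le1/(2\re w)$, so $\cT\le2\gamma/\re w$. The integrals $\int_0^\infty t^{2j}(1+t^2)^{-5}dt$ equal $35$, $5$ and $3$ times $\pi/256$ for $j=0,1,2$. They give
\begin{equation}
\Sigma\le\Sigma_{\rm real}=\frac{\pi}{128}\,(59+45r^4)\,K^2\Sigma_0\,[1+O(K^2)] .
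\label{eq:real}
\end{equation}

Frequency dependence, such as that expected on a Hall plateau, can gain only a fixed factor. A passive $\sigma(\omega)$ is analytic with positive real part in the upper half plane, and it is real at $\omega=i\Omega$. At fixed $u$, $\im X$ is then a positive harmonic function of $\omega$, and Poisson's formula gives
\begin{equation}
\frac1\pi\int_0^\infty\frac{\Omega\,\im X\,d\omega}{\Omega^2+\omega^2}
\le\im X\big|_{\omega=i\Omega}\le\frac1{2\re w}.
\end{equation}
Take $\Tb=0$, measure $\omega$ in units of $\kB\Te/\hbar$, and choose $\Omega=4$. Since $\omega^3/(e^\omega-1)\le38.3/(16+\omega^2)$ and $\cT\le4\gamma\im X$, we find
\begin{equation}
\Sigma\le\frac{38.3\,\pi/4}{\pi^4/15}\,\Sigma_{\rm real}<4.7\,\Sigma_{\rm real}.
\label{eq:local}
\end{equation}

We now turn to an arbitrary sheet. The function $\Theta(\omega)$ is the integral of the Einstein heat capacity from $\Tb$ to $\Te$, so it decreases with $\omega$. Emission requires $\omega>vq$. Replacing $\Theta(\omega)$ by $\Theta(vq)$ in the first form of Eq.~(\ref{eq:scalar}) gives the temperature-independent bound
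\begin{equation}
\Sigma\le\Sigma_0\,\langle W\rangle,\qquad
W(\theta)=\sup_X\int_0^\infty\cT\,\frac{dx}{u},
\label{eq:W}
\end{equation}
where $X$ obeys Eq.~(\ref{eq:spectral}) and $\cT\ge0$.

To bound $W$ we use the identity $\cT=|1-\zeta|^2+4\gamma\im(\zeta X)-|\Gamma-\zeta^*|^2$, valid for every complex $\zeta$. Given any complex $z$, put $\zeta=z/\max(1,|z|)$, drop the last term, and multiply by $\max(1,|z|)$. Because $\cT\ge0$, this yields
\begin{equation}
\cT\le F(z)+4\gamma\im(zX),\qquad
F(z)=\begin{cases}|1-z|^2,&|z|\le1,\\ 2(|z|-\re z),&|z|\ge1.\end{cases}
\label{eq:pointwise}
\end{equation}
Let $\alpha(x)$ be bounded and analytic in the plane cut along $x\ge0$, continuous up to the cut, and nonnegative for $x<0$. The product $\alpha X$ vanishes at infinity. It has no poles on $x>0$, where $|\Gamma|\le1$ forces $|X|\le1/\gamma$. Its dispersion relation at $x=-1$ reads
\begin{equation}
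\int_{-1}^\infty\frac{\im(\alpha X)}{1+x}\,dx=\pi\alpha(-1)X(-1)\le\pi m\,\alpha(-1),
\end{equation}
and the range $-1<x\le0$ makes a nonnegative contribution. Choosing $z=b\alpha/u\gamma$ in Eq.~(\ref{eq:pointwise}), with any constant $b>0$, we obtain
\begin{equation}
W\le4\pi mb\,\alpha(-1)+\int_0^\infty F\!\left(\frac{b\alpha}{u\gamma}\right)\frac{dx}{u}.
\label{eq:dual}
\end{equation}
The electronic response has dropped out of the right-hand side.

The choice $\alpha=1$ already gives a ceiling at finite coupling. With $t=\sqrt x$,
\begin{equation}
f\equiv\frac{u\gamma}{K^2}=(1-s)\frac{4t}{(1+t^2)^{3/2}}
+s\left[\frac{(1-2t^2)^2}{t(1+t^2)^{5/2}}+\frac{9r\,t_L}{(1+t_L^2)^{5/2}}\right],
\label{eq:f}
\end{equation}
where the last term is present only for $u>1/r$. The coefficient of $1-s$ never exceeds $1.54$. For $t^2\le\frac12$ the bracket is at most $1/t$. For $t^2\ge\frac12$ its first term peaks at $t^2=(3+\sqrt{10})/2$, where it is less than $0.46$. Its second term peaks at $t_L=\frac12$, where it is less than $2.58\,r$. Hence $f\le\max(1/t,2)$. For $b=\beta K^2$ with $\beta\ge2$, the integral in Eq.~(\ref{eq:dual}) is at most $\int_0^{1/\beta}(1-\beta t)^2\,2t\,dt$. Every sheet therefore obeys
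\begin{equation}
\frac{\Sigma}{\Sigma_0}\le\sup_\theta W\le4\pi m\beta K^2+\frac1{6\beta^2},\qquad\beta\ge2 .
\label{eq:finite}
\end{equation}
Taking $\beta=K^{-2/3}$ shows that $W=O(K^{4/3})$, uniformly in $\theta$.

The sharp constant requires a better $\alpha$, which we construct together with the optimal response. Fix a direction and introduce the scaled variables
\begin{equation}
\delta=(K^2s)^{2/3},\qquad \xi=x/\delta=k^2,\qquad p=\sqrt{-\xi}.
\end{equation}
The cut plane becomes $\re p>0$, and $p=-ik$ on the upper side of the cut. As $K\to0$ at fixed $k>0$, Eq.~(\ref{eq:w}) gives
\begin{equation}
\gamma/\delta\to1/k,\qquad (w-1)/\delta\to-1/p .
\label{eq:limit}
\end{equation}
Define
\begin{equation}
p_0=\frac{(9\pi/4)^{1/3}}{S},\qquad a=p_0\sqrt{1+S^2},\qquad
N(k)=\frac{k^2+p_0^2}{2ak},\qquad L(k)=\tfrac12(-\ln N)_+ ,
\end{equation}
where $(\cdot)_+$ denotes the positive part. With $k=p_0e^\tau$ we have $N=\cosh\tau/\sqrt{1+S^2}$, so $L$ vanishes outside the band $|\sinh\tau|<S$. We need three integrals. The first two follow by integrating by parts in $\tau$ and using $S-\arctan S=\pi$, and the third is elementary:
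\begin{align}
\int_0^\infty L\,dk&=p_0\,(S-\arctan S)=\pi p_0,\label{eq:I1}\\
\int_0^\infty k^2L\,dk&=\frac{p_0^3}{3}\Big(\frac{4S^3}{3}-S+\arctan S\Big)=\pi-\frac{\pi p_0^3}{3},\label{eq:I2}\\
\int_0^\infty(1-N)_+\,d\xi&=\frac{4p_0^2S^3}{3\sqrt{1+S^2}}=C.\label{eq:I3}
\end{align}
Now set
\begin{equation}
E=\exp\Big[-\frac{2p}{\pi}\int_0^\infty\frac{L(k')\,dk'}{k'^2+p^2}\Big],\qquad
\Gamma_*=E\,\frac{p+p_0}{p-p_0},\qquad
X_*=\frac p2(\Gamma_*-1),\qquad
\alpha_*=\frac{1-p_0^2/p^2}{\Gamma_*}=\frac{(p-p_0)^2}{p^2E}.
\label{eq:star}
\end{equation}
The function $E$ is analytic for $\re p>0$, with modulus less than one and bounded away from zero. It is positive for $p>0$ and continuous up to the boundary, where $|E|=e^{-L}$. Hence $|\Gamma_*|^2=\min(1,N)$ on the cut, and $\alpha_*\ge0$ for $p>0$. Equations (\ref{eq:I1}) and (\ref{eq:I2}), which have the form of the trace identities of one-dimensional scattering \cite{zf}, give
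\begin{equation}
\ln\Gamma_*=2/p^3+O(p^{-5}),\qquad p\to\infty .
\label{eq:large}
\end{equation}

We can now prove that Eq.~(\ref{eq:main}) is an upper bound. The function $\alpha_*$ is singular at $p=0$, so in Eq.~(\ref{eq:dual}) we use
\begin{equation}
\alpha=\alpha_*\,\frac{p^2(p+3\eta)}{(p+\eta)^3},\qquad 0<\eta\le1,\qquad b=\frac{\delta}{2a}.
\end{equation}
This $\alpha$ meets all the conditions. The point $x=-1$ lies at $p=\delta^{-1/2}$, so $\alpha(-1)\to1$ as $K\to0$. On the cut $|\alpha|\le3|\alpha_*|$. At large $k$, Eq.~(\ref{eq:large}) gives $|\alpha|\to1$ and $\arg\alpha=O(k^{-3})$, uniformly in $\eta$.

The argument of $F$ is $z=k\alpha/2ag$, where $g=tf/s$. By Eq.~(\ref{eq:f}), $g\to1$ as $x\to0$, and $c_1/u\le g\le c_2$ with positive constants that do not depend on $K$. It follows that $|z|/u\le{\rm const}\,(k+1/k)$, and that $|z|\ge1$ for large $k$. Now $F\le4\max(1,|z|)$ always, and $F\le|z|(\arg z)^2$ when $|z|\ge1$. Therefore $F/u\le{\rm const}\,\min(k^{-1},k^{-5})$, which is integrable against $d\xi=2k\,dk$. Dominated convergence lets us take $K\to0$ and then $\eta\to0$. In this limit $z\to z_*=k\alpha_*/2a=N/\Gamma_*$, and
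\begin{equation}
\limsup_{K\to0}\frac W\delta\le\frac{2\pi}{a}+\int_0^\infty F(z_*)\,d\xi .
\label{eq:limsup}
\end{equation}

Inside the band $|z_*|^2=N\le1$, and outside it $|z_*|=N\ge1$. Also $\alpha_*X_*=ia(z_*-N)$ on the cut. In both regions, therefore,
\begin{equation}
F(z_*)=(1-N)_+-2(\re z_*-N)=(1-N)_+-\frac2a\im(\alpha_*X_*).
\end{equation}
The product $\alpha_*X_*=(p^2-p_0^2)(1-1/\Gamma_*)/2p$ is analytic in the cut plane and real for $\xi<0$. It is $O(|\xi|^{-1/2})$ at the origin and behaves as $-1/\xi$ at infinity. A contour enclosing the cut plane then gives $\int_0^\infty\im(\alpha_*X_*)\,d\xi=\pi$. By Eq.~(\ref{eq:I3}), the right-hand side of Eq.~(\ref{eq:limsup}) is exactly $C$. The uniform estimate (\ref{eq:finite}) allows the limit to be taken inside the angular average, so
\begin{equation}
\Sigma\le C\,\langle s^{2/3}\rangle\,K^{4/3}\,\Sigma_0\,[1+o(1)]
\end{equation}
for all sheets at once.

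It remains to exhibit a passive sheet that reaches this value. We use Cauer's representation \cite{cauer}: a function that is analytic with positive real part for $\re p>0$, is real for $p>0$, and vanishes as $p\to+\infty$ has the form $p\int_0^\infty d\nu(\xi')/(\xi'+p^2)$ with $d\nu\ge0$. Applied to $(1-E)/(1+E)$, which behaves as $p_0/p$ at infinity by Eq.~(\ref{eq:I1}), it gives
\begin{equation}
R\equiv\frac1p\,\frac{1-E}{1+E}=\int_0^\infty\frac{d\nu(\xi')}{\xi'-\xi},\qquad\int d\nu=p_0 .
\end{equation}
Define
\begin{equation}
X_0(\xi)=p\,\frac{\Gamma_*-1}{\Gamma_*+1}=\frac{p_0+\xi R}{1-p_0R},
\qquad\text{so that}\qquad \frac1{X_0}=\frac1{X_*}+\frac1p .
\label{eq:X0}
\end{equation}
The denominator $1-p_0R$ does not vanish off the real axis or for $\xi<-p_0^2$. Moreover,
\begin{equation}
|1-p_0R|^2\,\frac{\im X_0}{\im\xi}
=\int\frac{(p_0^2+\xi')\,d\nu}{|\xi'-\xi|^2}-p_0|R|^2\ge0,
\end{equation}
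because $|R|^2\le p_0\int d\nu/|\xi'-\xi|^2$ by the Schwarz inequality. Finally, $X_0\simeq-1/\xi$ at infinity by Eq.~(\ref{eq:large}). Thus $X_0$ is a superposition of terms $1/(\xi'-\xi)$ with $\xi'\ge-p_0^2$ and positive weights that sum to one.

For $\delta<1$, consider the uniform sheet with
\begin{equation}
1-\frac1{\epsilon(\bq,\omega)}=(1-\delta)\,\frac{X_0(x/\delta)}{X_0(-1/\delta)} .
\label{eq:sheet}
\end{equation}
Since $p_0<1$, the right-hand side is a positive sum of oscillators with real frequencies, and its static value is below one. Hence $y=\epsilon-1$ is causal, absorbing, positive at zero frequency and zero at infinite frequency. The sheet satisfies all our assumptions. Its full response obeys $1/X=(1-1/\epsilon)^{-1}+w-1$. Equations (\ref{eq:limit}) and (\ref{eq:X0}) then give $X\delta\to X_*$ in the band, so $\Gamma\to\Gamma_*$ and $\cT\to1-N$ there. Equation (\ref{eq:scalar}) is an equality for this sheet, and $\cT$ depends only on $x$ and $\theta$. By Fatou's lemma and Eq.~(\ref{eq:I3}),
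\begin{equation}
\liminf_{K\to0}\frac{\Sigma}{K^{4/3}\Sigma_0}
=\liminf_{K\to0}\left\langle s^{2/3}\int_0^\infty\frac{\cT\,d\xi}{(1+\xi\delta)^2}\right\rangle
\ge C\,\langle s^{2/3}\rangle .
\end{equation}
This completes the proof of Eq.~(\ref{eq:main}).

The optimal sheet has a simple interpretation. It carries a damped charge mode that travels slightly faster than transverse sound and radiates at grazing angles. Static screening fixes the total weight of this mode, so confining it to a range $\delta$ of $x$ gives $|X|\sim1/\delta$. In that range $\gamma\sim K^2/\sqrt\delta$, and the sheet is matched to the crystal when $\gamma|X|\sim1$, that is, when $\delta\sim K^{4/3}$. The best emitter is therefore nearly black in a narrow range of angles. Its peak transmission is $1-(1+S^2)^{-1/2}=0.78$.

For GaAs we take $\kappa=12.9$, $h_{14}=1.2\times10^9$\,V/m, $\varrho=5300\,{\rm kg/m^3}$, $v=3.0$\,km/s and $v_L=5.1$\,km/s. Then $K^2=3.45\times10^{-3}$, $\sM=0.0177\,e^2/h$ and $\Sigma_0=283$, with all values of $\Sigma$ quoted in ${\rm W\,m^{-2}K^{-4}}$. As a check, Eq.~(\ref{eq:hydro}) gives $0.073\,e^2/h\sxx$, within 8\% of Eq.~(\ref{eq:chow}). Equations (\ref{eq:real}), (\ref{eq:local}) and (\ref{eq:finite}), the last with $\beta=2$, give
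\begin{equation}
\Sigma\lesssim1.5\ \ (\text{real }\sigma),\qquad
\Sigma\lesssim7.2\ \ (\text{local }\sigma(\omega),\ \Tb=0),\qquad
\Sigma<37\ \ (\text{any sheet}).
\end{equation}
If these phonons carry away the Joule heat of a current density $J$, then in any electronic state
\begin{equation}
\Te^4>\Tb^4+\frac{\rho_{xx}J^2}{37\ {\rm W\,m^{-2}K^{-4}}}.
\end{equation}
The leading term of Eq.~(\ref{eq:main}) is $18$. For GaAs this is only an estimate of the optimum, since the optimal band extends to $x\approx0.34$ and is not very narrow.

These ceilings bear on the data of Ref.~\cite{chow}. At the integer transition studied there, $\sxx\approx0.25\,e^2/h\gg\sM$, and Eq.~(\ref{eq:chow}) is within its range of validity. At the fractional transition the quoted $\rho_{xx}=4620\,\Omega$, with $\rho_{xy}$ between $2.5$ and $3\,h/e^2$, gives $\sxx=0.020$ to $0.029\,e^2/h$. The ratio of Eq.~(\ref{eq:hydro}) to $\Sigma_{\rm real}$ is $2.67\,\sM/\sxx$, independent of $h_{14}$, and here it exceeds $1.6$. The measured power was reported to be higher still, corresponding to $\Sigma\ge2.7$. On these numbers, no real conductivity can account for the fractional data in this phonon model, although the data lie well below the general ceiling. A reactive part of the response, or physics outside the model, is needed.

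We close with the limits of the result. The electrons are treated as a linear medium at a single temperature, and elastic anisotropy, deformation potential coupling and the free surface of the wafer are omitted. Equations (\ref{eq:W}) and (\ref{eq:dual}) do not use the explicit form of $\gamma$ and can be applied to anisotropic crystals, but the numerical coefficients would change. The response (\ref{eq:sheet}) shows that causality and passivity cannot give a smaller constant than Eq.~(\ref{eq:main}). Whether an actual electron system can approach it remains open.

\begin{thebibliography}{99}
\bibitem{note} The sign of the static $y$ is used only to bound $X(-1)$. A gas with negative compressibility overscreens at small $q$ by a relative amount of order $q$ times the screening length. Since $\cT$ depends only on $\gamma X$, any bound $X(-1)\le m'$ may be used instead. It replaces $m$ by $m'$ in Eq.~(\ref{eq:finite}) and multiplies the upper bound in Eq.~(\ref{eq:main}) by $m'^{2/3}$.
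\end{thebibliography}

\end{document}
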